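\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\env}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Short proofs for critical BPIRE and ERW]{Short proofs of Bauernschubert's criteria for critical branching processes in random environment with immigration and for excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of Bauernschubert's recurrence and transience criteria for critical branching processes in random environment with immigration, and for a recurrent random walk in random environment perturbed by cookies of strength 1. Recurrence follows from a one-step estimate for $\log\log(z+e)$, and transience from one application of Chebyshev's inequality. Only second logarithmic moments are needed, which is less than was originally assumed.
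\end{abstract}

\maketitle

\section{Introduction}

This note revisits \cite{B14}, where Bauernschubert asks how many cookies of strength 1 are needed to make a recurrent random walk in random environment transient. Her answer rests on two criteria for critical branching processes in random environment with immigration (BPIRE). We prove all three results, under weaker hypotheses and from textbook facts alone. We begin with the random walk.

\subsection{Excited random walk in random environment}
An environment $\omega=(p_x,M_x)_{x\in\Z}$ assigns to each site $x$ a number $p_x\in(0,1)$ and a pile of $M_x\in\N_0$ cookies. Given $\omega$, the nearest-neighbor walk $(S_n)_{n\geq0}$ starts at $0$. On each of its first $M_x$ visits to $x$ it moves to $x+1$. On later visits it moves to $x+1$ with probability $p_x$ and to $x-1$ otherwise. The environment has law $\mathbb{P}$, with expectation $\mathbb{E}$, and $P_0$ denotes probability averaged over the environment. This is the \emph{excited random walk in random environment} (ERWRE). Put $\rho_x:=(1-p_x)/p_x$. The standing assumption of \cite{B14} amounts to the following.

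\begin{assumption}\label{as:A}\leavevmode
\begin{itemize}
\item[A.1] The pairs $(p_x,M_x)$, $x\in\Z$, are i.i.d.\ with values in $(0,1)\times\N_0$.
\item[A.2] $\log\rho_0$ is integrable with mean $0$, and $\mathbb{P}[\rho_0=1]<1$.
\item[A.3] $\mathbb{P}[M_0=0]>0$.
\end{itemize}
\end{assumption}

The dependence between $p_x$ and $M_x$ is arbitrary.

\begin{theorem}\label{th:walk}
Suppose that Assumption \ref{as:A} holds and that $\mathbb{E}[(\log\rho_0)^2]<\infty$.
\begin{itemize}
\item[(i)] If $\mathbb{E}[(\log_+M_0)^2]<\infty$, then $P_0[S_n=0\text{ infinitely often}]=1$.
\item[(ii)] If there is $\lambda\in(0,2)$ with $\liminf_{t\to\infty}t^{\lambda}\,\mathbb{P}[\log M_0>t]>0$, then $P_0[S_n\to+\infty]=1$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{B14}, which assumes $\mathbb{E}[|\log\rho_0|^\delta]<\infty$ for all $0<\delta<6$ and, in (i), a moment of order $2+\epsilon$ for $\log_+M_0$.
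\end{remark}

Excited random walks were introduced by Benjamini and Wilson \cite{BW03}. The present model with $\mathbb{E}[\log\rho_0]>0$ is treated in \cite{B13} and \cite{Z18}. Reading the edge crossings of a walk as a branching process is a classical device \cite{KKS75}, adapted to cookies in \cite{BS08,KZ08}. We use it pathwise, as Amir, Berger and Orenshtein do in \cite[Section 2]{ABO16}; our Lemma \ref{lem:paths} is a variant of their comparison. Since the branching criteria below hold almost surely and for every initial state, the passage to the walk needs neither a zero-one law nor a comparison with the walk without cookies.

\subsection{Branching process in random environment with immigration}
For background on branching in random environment we refer to \cite{KV17}.

\begin{definition}\label{def:BPIRE}
Under a probability measure $Q$, let $\env=(\varphi_n,M_n)_{n\in\N}$ be an i.i.d.\ sequence, where $\varphi_n$ is the generating function of a distribution on $\N_0$ and $M_n\in\N_0$. Given $\env$, let $\xi_i^{(n)}$, $i,n\in\N$, be independent, with $\xi_i^{(n)}$ having generating function $\varphi_n$. The \emph{BPIRE} started at $z\in\N_0$ is defined by $Z_0:=z$ and
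\[
Z_n:=F_n(Z_{n-1}),\qquad\text{where}\quad F_n(k):=M_n+\xi_1^{(n)}+\dots+\xi_k^{(n)}.
\]
\end{definition}

The maps $F_n$ are nondecreasing and i.i.d., so $(Z_n)_{n\ge0}$ is a time-homogeneous Markov chain under $Q$. We write $Q_\env$, $E_\env$ and $\Var_\env$ for probability, expectation and variance given $\env$, and set
\[
\mu_n:=E_\env[\xi_1^{(n)}],\qquad \eta_n:=\mu_n^{-2}\Var_\env(\xi_1^{(n)}).
\]

\begin{theorem}\label{th:rec}
Suppose that
\begin{enumerate}
\item $E_Q[\log\mu_1]=0$ and $0<E_Q[(\log\mu_1)^2]<\infty$,
\item $E_Q[(\log_+M_1)^2]<\infty$.
\end{enumerate}
Then, for every initial state, $\liminf_{n\to\infty}Z_n<\infty$ a.s. In particular, the chain is recurrent if it is irreducible. If $Q[\varphi_1(0)>0,\,M_1=0]>0$, then for every initial state $Z_n=0$ infinitely often a.s.
\end{theorem}

\begin{theorem}\label{th:trans}
Suppose that
\begin{enumerate}
\item $E_Q[\log\mu_1]=0$ and $E_Q[(\log\mu_1)^2]<\infty$,
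\item $E_Q[(\log_+\eta_1)^2]<\infty$,
\item there is $\lambda\in(0,2)$ with $\liminf_{t\to\infty}t^\lambda\,Q[\log M_1>t]>0$.
\end{enumerate}
Then, for every initial state, $Z_n\to\infty$ a.s. In particular, the chain is transient.
\end{theorem}

These statements contain Theorems 1.7 and 1.8 of \cite{B14}. There, recurrence is proved along the lines of \cite{E82,BBE97}. The process is observed at the descending ladder epochs of $\log(\mu_1\cdots\mu_n)$, the immigration between these epochs is controlled by fluctuation theory, and Key's limit theorem \cite{K87} is applied to the resulting subcritical process. Ladder epochs also underlie the later work \cite{AI23,ABP24} on the related difference equation $X_n=\mu_nX_{n-1}+M_n$. For that equation, Alsmeyer and Iksanov \cite{AI23} give finer criteria in terms of the conditional tail of $M_1$ given $\mu_1$, which cover the moment conditions of Theorem \ref{th:rec} when $\mu_1$ and $M_1$ are independent. Irons and Jordan \cite{IJ26} study null recurrence of the BPIRE and quote recurrence from \cite{B14}.

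We look at a single step of the chain instead. For large populations, $\log Z_n$ moves almost like a centered random walk, so a suitable concave function of it should be a supermartingale. This is the method of Foster \cite{F53} and Lamperti \cite{L60}, and the logarithm is the standard test function there; see also \cite{MPW17}. Here Jensen's inequality removes the branching, and Fatou's lemma makes error estimates unnecessary.

For transience, \cite{B14} bounds $X_n$ from below by time reversal and the Baum--Katz theorem. It then compares $Z_n$ with $X_n$ generation by generation, on an event of positive probability, with the help of a theorem on random series from \cite{Z02}. From that proof we keep the scale $\exp(n^\kappa)$ with $1/2<\kappa<1/\lambda$ and the use of Chebyshev's inequality. We apply the inequality directly to $Z_n$, through the classical variance formula for a varying environment (see \cite{KV17}), and the other steps are then not needed.

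Theorems \ref{th:rec} and \ref{th:trans} are proved in Section \ref{sec:BPIRE}. Section \ref{sec:ERWRE} deduces Theorem \ref{th:walk} and closes with an example.

\section{Branching process in a random environment with immigration}\label{sec:BPIRE}

\begin{proof}[Proof of Theorem \ref{th:rec}]
The function $f(z):=\log\log(z+e)$ is nonnegative and concave on $[0,\infty)$ and tends to infinity. We claim that for some $K$,
\begin{equation}\label{eq:drift}
E_Q[f(F_1(z))]\le f(z)\qquad\text{for all integers }z>K.
\end{equation}

Let $z\geq2$ and $t:=\log z$. The variable $R:=\log((M_1+e)/\mu_1)$ is square integrable, and
\[
1\le\log(\mu_1z+M_1+e)=t+D_t,\qquad\text{where}\quad D_t:=\log\mu_1+\log(1+e^{R-t}).
\]
Jensen's inequality and $f(z)\geq\log t$ give
\[
E_\env[f(F_1(z))]-f(z)\le f(\mu_1z+M_1)-\log t=\log(1+D_t/t).
\]
Write $\log(1+u)=u-h(u)$ for $u>-1$, so that $h\geq0$ and $h(u)\sim u^2/2$ as $u\to0$. Since $E_Q[\log\mu_1]=0$, we obtain
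\begin{equation}\label{eq:two}
t^2\big(E_Q[f(F_1(z))]-f(z)\big)\le E_Q\big[t\log(1+e^{R-t})\big]-E_Q\big[t^2h(D_t/t)\big].
\end{equation}
Let $t\to\infty$. The first integrand on the right tends to $0$. It is dominated because, using $t\le|R|+|R-t|$,
\[
0\le t\log(1+e^{R-t})\le t(R-t)_++te^{-|R-t|}\le R^2+|R|+1.
\]
The second integrand is nonnegative and tends to $\frac12(\log\mu_1)^2$. By dominated convergence and Fatou's lemma, the upper limit of the right-hand side of \eqref{eq:two} is at most $-\frac12E_Q[(\log\mu_1)^2]<0$. This proves \eqref{eq:drift}.

The rest is Foster's argument. Let $\tau:=\inf\{n\geq0:Z_n\le K\}$. By \eqref{eq:drift}, $f(Z_{n\wedge\tau})$ is a nonnegative supermartingale, so it is a.s.\ bounded. Thus $Q[\tau=\infty,\,Z_n\to\infty]=0$ for every initial state. A path that tends to infinity stays above $K$ from some time $m$ on, so the Markov property at each fixed $m$ gives $Q[Z_n\to\infty]=0$.

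Hence a.s.\ some state $k$ is visited infinitely often, which for an irreducible chain means recurrence. If $Q[\varphi_1(0)>0,\,M_1=0]>0$, then from every $k$ the chain jumps to $0$ with probability $E_Q[\varphi_1(0)^k;\,M_1=0]>0$. By the strong Markov property, infinitely many visits to $k$ then a.s.\ entail infinitely many visits to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trans}]
The maps $F_n$ are nondecreasing, so we may take $Z_0=0$. Let $\Pi_0:=1$, $\Pi_n:=\mu_1\cdots\mu_n$ and
\[
W_n:=\frac{Z_n}{\Pi_n},\qquad A_n:=\sum_{k=1}^n\frac{M_k}{\Pi_k},\qquad B_n:=\sum_{k=1}^n\frac{\eta_k}{\Pi_{k-1}}.
\]
Given $\env$ and $Z_{n-1}$, the variable $W_n$ has mean $W_{n-1}+M_n/\Pi_n$ and variance $W_{n-1}\eta_n/\Pi_{n-1}$. By induction,
\[
E_\env[W_n]=A_n,\qquad \Var_\env(W_n)=\sum_{k=1}^nA_{k-1}\frac{\eta_k}{\Pi_{k-1}}\le A_nB_n.
\]
Whenever $A_n>0$, Chebyshev's inequality therefore yields
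\begin{equation}\label{eq:cheb}
Q_\env[Z_n<\Pi_nA_n/2]\le4B_n/A_n.
\end{equation}

Fix $\kappa\in(1/2,1/\lambda)$ and put $a_n:=\exp(n^\kappa)$. Almost surely, for all large $n$,
\begin{equation}\label{eq:env}
\max_{k\le n}|\log\Pi_k|\le n^\kappa,\qquad \max_{k\le n}\eta_k\le a_n,\qquad \max_{k\le n}M_k>a_n^4.
\end{equation}
Indeed, $\log\Pi_n$ is a centered random walk with finite variance, so it is a.s.\ $o(n^\kappa)$, for instance by the law of the iterated logarithm. The other two bounds follow from the Borel--Cantelli lemma. For the second, $\sum_kQ[\log_+\eta_k>\sqrt k\,]<\infty$ by hypothesis (2). For the third, hypothesis (3) gives a $c>0$ such that, for large $n$, the probability of failure is
\[
(1-Q[\log M_1>4n^\kappa])^n\le\exp(-cn^{1-\kappa\lambda}).
\]

By \eqref{eq:env} we have $A_n\geq a_n^3$, $B_n\le na_n^2$ and $\Pi_nA_n\geq a_n^2$. So for almost every $\env$ and all large $n$, \eqref{eq:cheb} gives
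\[
Q_\env[Z_n<a_n^2/2]\le4n/a_n.
\]
This is summable, and the Borel--Cantelli lemma under $Q_\env$ shows that $Z_n\to\infty$ a.s.
\end{proof}

\section{Excited random walk in random environment}\label{sec:ERWRE}

We draw all steps in advance. At each site $x$ place a stack of signs $(X_i^{(x)})_{i\in\N}$. Given $\omega$, all signs are independent; the first $M_x$ signs at $x$ equal $+1$, and each later one equals $+1$ with probability $p_x$ and $-1$ otherwise. On its $i$-th visit to $x$ the walk takes the step $X_i^{(x)}$. Almost surely every stack contains both signs infinitely often, and we work on this event.

Set $F_x(0):=M_x$, $G_x(0):=0$ and, for $k\geq1$,
\begin{align*}
F_x(k)&:=\#\{\text{signs $+1$ before the $k$-th sign $-1$ at $x$}\},\\
G_x(k)&:=\#\{\text{signs $-1$ before the $(M_x+k)$-th sign $+1$ at $x$}\}.
\end{align*}
These maps are nondecreasing. For $k\in\N_0$ define $V^k_0:=\tilde V^k_0:=k$ and
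\[
V^k_x:=F_x(V^k_{x-1}),\qquad \tilde V^k_x:=G_{-x}(\tilde V^k_{x-1}),\qquad x\in\N.
\]
The following lemma is deterministic.

\begin{lemma}\label{lem:paths}
One of the following holds.
\begin{itemize}
\item[(a)] $S_n\to+\infty$, and for some $k$ the sequence $V^k$ has no zero.
\item[(b)] $S_n\to-\infty$, and for some $k$ the sequence $\tilde V^k$ has no zero.
\item[(c)] Every site is visited infinitely often, and $V^0$ has infinitely many zeros.
\end{itemize}
\end{lemma}

\begin{proof}
If a site is visited infinitely often, its whole stack is used, so both its neighbors are visited infinitely often. Hence either all sites are visited infinitely often, or none is, and then $S_n\to+\infty$ or $S_n\to-\infty$.

Suppose $S_n\to+\infty$. For $x\geq0$ let $U_x\in\N$ be the number of jumps from $x$ to $x+1$. From a site $x\geq1$ the walk jumps to the left exactly $U_{x-1}-1$ times, so it never reaches the $U_{x-1}$-th sign $-1$ there. Thus $U_x\le F_x(U_{x-1})$. With $k=U_0$, induction gives $V^k_x\geq U_x\geq1$ for all $x$.

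Suppose $S_n\to-\infty$, and let $U_x\in\N$ count the jumps from $-x$ to $-x-1$ instead. For $x\geq1$ the walk never reaches the $U_{x-1}$-th sign $+1$ at $-x$, and so it does not reach the $(M_{-x}+U_{x-1})$-th either. Thus $U_x\le G_{-x}(U_{x-1})$, and $\tilde V^k_x\geq U_x\geq1$ for $k=U_0$ and all $x$.

Finally, suppose every site is visited infinitely often. Given $N\in\N$, stop the walk at its first return to $0$ after visiting $N$. Let $m\geq N$ be the maximum of this finite path, and let $U_x$ count its jumps from $x$ to $x+1$. For $1\le x\le m$ the path jumps from $x$ to the left exactly $U_{x-1}\geq1$ times, and its last jump from $x$ is one of these. Thus $U_x=F_x(U_{x-1})$. Since $V^0_0\le U_0$, induction gives $V^0_m\le U_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:walk}]
Given $\omega$, the increments of $F_x$ are independent and geometric on $\N_0$, with mean $\rho_x^{-1}$ and variance $p_x/(1-p_x)^2$. So under $P_0$ each $V^k$ is a BPIRE with immigration $(M_x)_{x\in\N}$ and
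\[
\mu_x=\rho_x^{-1},\qquad \eta_x=1/p_x=1+\rho_x.
\]
Likewise, each $\tilde V^k$ is a BPIRE with no immigrants and geometric offspring of mean $\rho_{-x}$ in generation $x$. Both processes satisfy hypothesis (1) of Theorem \ref{th:rec}, and both have $\varphi_1(0)>0$ a.s.

By Theorem \ref{th:rec}, almost surely every $\tilde V^k$ has a zero. So case (b) of Lemma \ref{lem:paths} has probability $0$.

Under the hypothesis of (i), Theorem \ref{th:rec} and A.3 show that almost surely every $V^k$ has a zero as well. This excludes (a), so (c) holds a.s.

Under the hypothesis of (ii), Theorem \ref{th:trans} applies to $V^0$, because $\log_+\eta_1\le\log2+|\log\rho_1|$. Thus $V^0_x\to\infty$ a.s. This excludes (c), so (a) holds a.s.
\end{proof}

\begin{example}
Suppose that Assumption \ref{as:A} holds, that $\mathbb{E}[(\log\rho_0)^2]<\infty$, and that for some $\alpha>0$ and $\gamma\in\mathbb{R}$,
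\[
\mathbb{P}[\log M_0>t]\sim t^{-\alpha}(\log t)^{-\gamma}\qquad\text{as }t\to\infty.
\]
For $\alpha<2$ the walk tends to $+\infty$ a.s., by Theorem \ref{th:walk}(ii) with any $\lambda\in(\alpha,2)$. By part (i) it is recurrent for $\alpha>2$, and also for $\alpha=2$, $\gamma>1$, a case not covered by \cite{B14}. The theorem does not decide the case $\alpha=2$, $\gamma\le1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AI23} G.~Alsmeyer and A.~Iksanov, \emph{Recurrence and transience of random difference equations in the critical case}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{59} (2023), 606--620.

\bibitem{ABO16} G.~Amir, N.~Berger and T.~Orenshtein, \emph{Zero-one law for directional transience of one dimensional excited random walks}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52} (2016), 47--57; arXiv:1304.7287.

\bibitem{ABP24} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Recurrence of multidimensional affine recursions in the critical case}, arXiv:2408.03853.

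\bibitem{BBE97} M.~Babillot, P.~Bougerol and L.~Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.

\bibitem{BS08} A.-L.~Basdevant and A.~Singh, \emph{On the speed of a cookie random walk}, Probab. Theory Related Fields \textbf{141} (2008), 625--645.

\bibitem{B13} E.~Bauernschubert, \emph{Perturbing transient random walk in a random environment with cookies of maximal strength}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{49} (2013), 638--653.

\bibitem{B14} E.~Bauernschubert, \emph{Recurrence and transience of critical branching processes in random environment with immigration and an application to excited random walks}, Adv. in Appl. Probab. \textbf{46} (2014), 687--703. Theorem numbers refer to arXiv:1301.5450.

\bibitem{BW03} I.~Benjamini and D.~B.~Wilson, \emph{Excited random walk}, Electron. Comm. Probab. \textbf{8} (2003), 86--92.

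\bibitem{E82} L.~Elie, \emph{Comportement asymptotique du noyau potentiel sur les groupes de Lie}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 257--364.

\bibitem{F53} F.~G.~Foster, \emph{On the stochastic matrices associated with certain queuing processes}, Ann. Math. Statist. \textbf{24} (1953), 355--360.

\bibitem{IJ26} S.~Irons and J.~Jordan, \emph{Critical branching processes in random environment with immigration and an application to randomised reproducing graphs}, arXiv:2607.02019.

\bibitem{KV17} G.~Kersting and V.~Vatutin, \emph{Discrete time branching processes in random environment}, ISTE and Wiley, 2017.

\bibitem{KKS75} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. \textbf{30} (1975), 145--168.

\bibitem{K87} E.~S.~Key, \emph{Limiting distributions and regeneration times for multitype branching processes with immigration in a random environment}, Ann. Probab. \textbf{15} (1987), 344--353.

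\bibitem{KZ08} E.~Kosygina and M.~P.~W.~Zerner, \emph{Positively and negatively excited random walks on integers, with branching processes}, Electron. J. Probab. \textbf{13} (2008), 1952--1979.

\bibitem{L60} J.~Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

\bibitem{MPW17} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous random walks}, Cambridge University Press, 2017.

\bibitem{Z02} M.~P.~W.~Zerner, \emph{Integrability of infinite weighted sums of heavy-tailed i.i.d.\ random variables}, Stochastic Process. Appl. \textbf{99} (2002), 81--94.

\bibitem{Z18} M.~P.~W.~Zerner, \emph{Recurrence and transience of contractive autoregressive processes and related Markov chains}, Electron. J. Probab. \textbf{23} (2018), no.~27, 1--24.

\end{thebibliography}

\end{document}
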